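\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\HH{\mathbb H}
\newcommand\KK{\mathbb K}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\tF{\widetilde{\mathbb F}}
\newcommand\cA{\mathcal A}
\newcommand\cO{\mathcal O}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
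\newcommand\eps{\varepsilon}
\newcommand\hk[1]{|\!|\!|#1|\!|\!|}

\title{An Ostrowski theorem for tropical geometry over hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the images of linear spaces under an arbitrary homomorphism from the multiplicative group of an algebraically closed field to a compact abelian Lie group.
Our main result is a local-global principle: the closures of these images are determined by one closed subgroup and finitely many valuations or absolute values.
As a consequence, a circle-valued character under which the line $x+y=1$ is not dense must come from an enriched valuation whose residual part is trivial or archimedean.
We also obtain a converse to the Fundamental theorem of tropical geometry for all tropical extensions of compact hyperfields.
\end{abstract}

\section{Introduction}

Tropical varieties, amoebas and coamoebas are all produced in the same way.
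One fixes a homomorphism $\chi$ from the multiplicative group of an algebraically closed field $\FF$ to an abelian group, and applies it to each coordinate of a subvariety of the torus.
A valuation gives polyhedral complexes~\cite{BG}, while $\log|z|$ and $\arg z$ give the amoebas and coamoebas of complex varieties~\cite{Purbhoo,NS}.
In each case the image is constrained, because $\chi$ retains a trace of the addition of $\FF$.

Hyperfields record this trace as a multivalued addition on the target~\cite{Viro}.
Maxwell and Smith~\cite{MS} use them to treat valuations decorated with a sign, a phase or a leading coefficient, which they call \emph{enriched valuations}.
They ask which homomorphisms from a field to a hyperfield satisfy the Fundamental theorem of tropical geometry.
A more basic question lies behind this one.
The group $\FF^\times$ has an enormous supply of characters, and nothing in their definition ties them to valuations.
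Could one of them constrain addition in a new way, and so give a new kind of tropical geometry?
We show that, for compact targets, every closed constraint on the image of a linear space comes from valuations and absolute values.

\subsection{Our results}

Throughout, $\FF$ is an algebraically closed field of any characteristic, and $G$ is a compact abelian Lie group, written additively.
The basic example is the circle $S^1=\RR/2\pi\ZZ$.
Given a group homomorphism $\chi\colon\FF^\times\to G$ and a subset $X\subseteq\FF^n$, the \emph{$\chi$-coamoeba} of $X$ is
\[
\cA_\chi(X)=\overline{\{(\chi(x_1),\dots,\chi(x_n))\mid x\in X\cap(\FF^\times)^n\}}\subseteq G^n\,.
\]
A linear subspace $L\subseteq\FF^n$ is \emph{simple} if the coordinate functions on $L$ are non-zero and pairwise non-proportional.
Any linear space meeting the torus becomes simple on deleting redundant coordinates.
A \emph{place} of a field is a non-discrete topology induced by a Krull valuation or by an archimedean absolute value.
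Our main theorem makes no assumption on $\chi$.

\begin{theorem*}[\ref{thm:main}]
Let $\chi\colon\FF^\times\to G$ be any homomorphism.
There are a closed subgroup $N\subseteq G$, distinct places $\tau_1,\dots,\tau_r$ of $\FF$ with $r\geq0$, and non-zero $\tau_j$-continuous homomorphisms $\chi_j\colon\FF^\times\to G/N$, such that
\[
\chi\equiv\chi_1+\dots+\chi_r \pmod N\,,
\]
and such that, for every simple linear space $L\subseteq\FF^n$, the set $\cA_\chi(L)$ is the full preimage in $G^n$ of the Minkowski sum
\[
\cA_{\chi_1}(L)+\dots+\cA_{\chi_r}(L)\subseteq(G/N)^n\,.
\]
\end{theorem*}

Thus $\chi$ comes from finitely many places modulo $N$, and is unconstrained in the directions of $N$.
For instance, suppose no non-zero multiple of a character $\chi\colon\FF^\times\to S^1$ comes from finitely many places.
Then its values at any rational functions that are multiplicatively independent modulo constants are jointly dense (Corollary~\ref{cor:rational}).

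We call $\chi$ \emph{classical} if it is trivial on the principal units of some valuation, possibly the trivial one, and on the residue field $\kappa$ it is either trivial or the restriction of a continuous homomorphism on $\CC^\times$ along an embedding $\kappa\hookrightarrow\CC$.
Valuations, $\log|z|$, $\arg z$ and the phased valuation of~\cite{MS} are all classical.
For a character, any constraint at all on the line $\ell=\{x+y=1\}$ forces this structure.

\begin{theorem*}[\ref{thm:line}]
Let $\chi\colon\FF^\times\to S^1$ be a homomorphism.
If $\cA_\chi(\ell)\neq S^1\times S^1$, then $\chi$ is classical.
\end{theorem*}

There is a parallel statement for amoebas.
A homomorphism $\FF^\times\to\RR$ is classical if and only if it sends $\ell$ to within bounded distance of finitely many lines of rational slope (Corollary~\ref{cor:amoeba}).

Finally, we return to~\cite[Question 6.2]{MS}.
Call a hyperfield $\HH$ \emph{compact} if $\HH^\times$ is a compact Lie group and the relations $0\in x_1\boxplus\dots\boxplus x_n$ are closed in $(\HH^\times)^n$.
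The ordinary and complex tropical hyperfields are tropical extensions $\HH\rtimes\Gamma$ of compact hyperfields.

\begin{theorem*}[\ref{thm:fund}]
Let $\HH$ be a compact hyperfield, $\Gamma$ an ordered abelian group and $f\colon\FF\to\HH\rtimes\Gamma$ a hyperfield homomorphism.
If $f(V(p))=V(f_*\langle p\rangle)$ for every quadratic $p\in\FF[X]$, then $f$ is classical.
\end{theorem*}

This is a necessary condition only.
We do not list the classical maps that satisfy the Fundamental theorem, and we do not treat arbitrary non-compact hyperfields.

\subsection{Related work}

Valuations have long been recovered from multiplicative data, notably by the theory of rigid elements~\cite{AEJ} and by the theorem of Bogomolov and Tschinkel on commuting pairs~\cite{BT}.
Those results start from a specific algebraic relation between the classes of $x$ and $1-x$.
Our hypothesis in Theorem~\ref{thm:line} is only that some open set is missed, and archimedean places appear in the conclusion.

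The closest density statements concern particular fields.
Over $\overline{\FF}_p$ there are no places, and estimates for character sums give density on all irreducible varieties not contained in a coset of a proper subtorus; see Tran~\cite{Tran}.
Over the integers, Klurman and Mangerel~\cite{KM} classified the pairs of unimodular completely multiplicative functions for which $(f(n),g(n+1))$ is not dense, settling a conjecture of Dar\'oczy and K\'atai.
Frantzikinakis and Host~\cite{FH} proved a structure theorem that governs multiplicative functions along linear forms.
Theorem~\ref{thm:main} is an analogue of these results for a general algebraically closed field, where neither point counts nor primes are available.

Several ingredients of the proof are borrowed.
Ramsey theory was applied to multiplicative subgroups of finite index by Bergelson and Shapiro~\cite{BS}.
We use the joint ergodicity criterion of Frantzikinakis~\cite{Fra}, in the form proved by Best and Ferr\'e Moragues~\cite{BF}.
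The plan of showing that a set of infinitesimals is an ideal in a finite intersection of valuation rings follows Johnson's work on dp-finite fields~\cite{JohnsonII,JohnsonV}.
The descent from an ultrapower follows that work and Prestel and Ziegler~\cite{PZ}.
Our integral elements are an approximate version of integrality with respect to an ideal system in the sense of Lorenzen~\cite{Lorenzen}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects what we need on hyperfields and places.
Section~\ref{sec:patterns} defines the subgroup $N$ and shows that, modulo $N$, the functions $a\mapsto\chi(z+a)$ are rigid and vary slowly.
Section~\ref{sec:places} builds places from these two properties and proves the main theorem.
The two converse theorems are deduced in Section~\ref{sec:converse}, and Section~\ref{sec:questions} lists what remains open.

\section{Hyperfields and places}\label{sec:prelim}

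This section fixes notation and recalls two classical facts on topological fields.

\subsection{Homomorphisms and enriched valuations}

We follow the conventions of~\cite{MS}.
A homomorphism $f\colon\FF\to\HH$ to a hyperfield restricts to a group homomorphism $\FF^\times\to\HH^\times$, and $\sum x_i=0$ implies $0\in f(x_1)\boxplus\dots\boxplus f(x_n)$.
For $q=\sum c_iX^i$, the set $V(f_*q)$ consists of those $y\in\HH$ for which the hypersum of the terms $f(c_i)y^i$ contains $0$.
The set $V(f_*\langle p\rangle)$ is the intersection of the $V(f_*q)$ over all multiples $q$ of $p$.

The tropical extension $\HH\rtimes\Gamma$ has multiplicative group $\HH^\times\times\Gamma$, in which we regard $\Gamma$ as discrete.
A hypersum of elements $(c_i,\gamma_i)$ contains $0$ exactly when the hypersum of those $c_i$ with $\gamma_i$ minimal does.

\begin{definition}
Let $(\cO,\fm)$ be a valuation ring of $\FF$, possibly $\FF$ itself, with residue field $\kappa$.
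A homomorphism $\chi$ on $\FF^\times$ that is trivial on $1+\fm$ induces a \emph{residual homomorphism} $\psi$ on $\kappa^\times=\cO^\times/(1+\fm)$.
A homomorphism $\chi$ to a topological abelian group is \emph{classical} if $\cO$ can be chosen so that either $\psi$ is trivial, or $\psi=\theta\circ\sigma$ for a field embedding $\sigma\colon\kappa\to\CC$ and a continuous homomorphism $\theta$ on $\CC^\times$.
\end{definition}

In particular, a classical homomorphism factors through the fine valuation $\FF\to\FF/(1+\fm)$.
We will often use that $\FF^\times$ and $1+\fm$ are divisible groups.
For $1+\fm$ this follows from the identity
\begin{equation}\label{eq:roots}
1-x=\prod_{y^n=x}(1-y)\,,
\end{equation}
in which roots are counted with multiplicity.

\subsection{Places}

A non-discrete Hausdorff field topology is a \emph{V-topology} if, for each neighbourhood $U$ of $0$, there is a neighbourhood $U'$ of $0$ such that $xy\in U'$ implies $x\in U$ or $y\in U$.
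The first statement below is due to Kowalsky--D\"urbaum and Fleischer, and the second to Stone; see~\cite[Theorems 3.1 and 4.1]{PZ}.

\begin{theorem}\label{thm:V}
Let $K$ be a field.
\begin{enumerate}
\item The V-topologies on $K$ are exactly its places.
\item (Approximation) If $\tau_1,\dots,\tau_r$ are distinct places, then the diagonal is dense in $\prod_j(K,\tau_j)$.
\end{enumerate}
\end{theorem}

Fix a translation-invariant metric on $G$, and write $\|g\|\leq1$ for the distance from $g$ to $0$.
As $G$ is a Lie group, there is $\rho>0$ such that
\begin{equation}\label{eq:nss}
\text{every }g\neq0\text{ has a multiple with }\|ng\|>\rho\,,\quad n\geq1\,.
\end{equation}
We call $\chi\colon\FF^\times\to G$ \emph{local} if it is continuous for some place, and \emph{semilocal} if it is a finite, possibly empty, sum of local homomorphisms.

\begin{lemma}\label{lem:semilocal}
Let $\tau_1,\dots,\tau_r$ be distinct places and $U_j$ a $\tau_j$-neighbourhood of $1$ in $\FF^\times$.
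If $\|\chi\|\leq\rho$ on $\bigcap U_j$, then $\chi=\sum\chi_j$ with $\chi_j$ continuous for $\tau_j$.
\end{lemma}
\begin{proof}
By~\eqref{eq:nss}, the compact sets $\{g\mid\|ig\|\leq\rho\text{ for }1\leq i\leq n\}$ decrease to $\{0\}$.
Their preimages are neighbourhoods of $1$ in the topology generated by the $\tau_j$, so $\chi$ is continuous for that topology.
By approximation and the completeness of $G$, it extends to a continuous homomorphism on $\prod_j(\FF^\times,\tau_j)$.
Let $\chi_j$ be the restriction to the $j$-th factor.
\end{proof}

\begin{example}
Let $\sigma_1,\sigma_2\colon\FF\to\CC$ be embeddings that induce distinct places, and put $\chi(y^2)=\arg\sigma_1(y)+\arg\sigma_2(y)$.
This is well defined, and $2\chi$ is semilocal.
However, $\chi$ is not semilocal.
Indeed, we can take $y$ close to $-1$ at the second place and close to $1$ at any finite set of other places containing the first.
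Then $y^2$ is close to $1$ at all of them, while $\chi(y^2)$ is close to $\pi$.
So the subgroup $N$ in the main theorem cannot be taken to be zero, even when a multiple of $\chi$ is semilocal.
\end{example}

\section{Patterns}\label{sec:patterns}

In this section we isolate the directions in which $\chi\colon\FF^\times\to G$ is unconstrained.
We then derive two consequences of there being no such directions.

\begin{definition}
Let $B\subseteq\FF$.
A function $\omega\colon B\to G$ is a \emph{pattern} if, on every finite $B'\subseteq B$, it is a limit of functions $b\mapsto g+\chi(z+b)$ with $g\in G$ and $z\in\FF\setminus(-B')$.
We write $\Omega(B)\subseteq G^B$ for the compact set of patterns.
\end{definition}

Patterns are preserved by restriction, by adding constants, and by substitutions $b\mapsto\alpha+\lambda b$ with $\lambda\neq0$.
We write $g\delta_a$ for the function that equals $g$ at $a$ and $0$ elsewhere.
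We will use the following form of Gallai's theorem.

\begin{lemma}\label{lem:gallai}
Let $k\subseteq\FF$ be an infinite subfield and $B\subseteq k$ a non-empty finite set.
\begin{enumerate}
\item For each $n$ there is a finite $A\subseteq k$ such that every $n$-colouring of $A$ has a monochromatic subset $\alpha+\lambda B$ with $\lambda\neq0$.
\item For each $\eps>0$ there are infinitely many $w\in k\setminus(-B)$ such that the values $\chi(w+b)$, $b\in B$, are within $\eps$ of each other.
\end{enumerate}
In particular, constant functions are patterns.
\end{lemma}
\begin{proof}
Choose $e_1,\dots,e_m\in k$ with no vanishing non-empty subsum, and let $A$ be the image of $B^m$ under $(b_i)\mapsto\sum e_ib_i$.
For large $m$, the Hales--Jewett theorem~\cite{HJ} gives a monochromatic combinatorial line in $B^m$, whose image is as required in (1).

For (2), we may assume $|B|\geq2$.
Partition $G$ into finitely many sets of diameter less than $\eps$.
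Colour $x\neq0$ by the part containing $\chi(x)$, and give $0$ its own colour.
Then $w=\alpha/\lambda$ works.
Enlarging $B$ excludes any given finite set of values of $w$.
\end{proof}

\subsection{The unconstrained subgroup}

Define
\[
N(\chi)=\{g\in G\mid g\delta_0\in\Omega(\FF)\}\,.
\]

\begin{proposition}\label{prop:N}
The set $N=N(\chi)$ is a closed subgroup, and $\cA_\chi(L)+N^n=\cA_\chi(L)$ for every simple linear space $L\subseteq\FF^n$.
The induced homomorphism $\bar\chi\colon\FF^\times\to G/N$ has $N(\bar\chi)=0$.
\end{proposition}
\begin{proof}
Let $g\in N$ and $p\in L\cap(\FF^\times)^n$.
As $L$ is simple, there is $q\in L$ such that the ratios $c_i=q_i/p_i$ are distinct and non-zero.
Fix $j$.
Since $g\delta_{c_j}$ is a pattern on $\{0,c_1,\dots,c_n\}$, there is $x$ such that $\chi(x+c_i)-\chi(x)$ is as close as we like to $g$ for $i=j$, and to $0$ for $i\neq j$.
The point $p+q/x\in L$ has coordinates $p_i(x+c_i)/x$.
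Hence $\cA_\chi(L)$ is stable under adding $g$ to the $j$-th coordinate.

For finite $B$, the set $\Omega(B)$ is obtained by adding constants to the $\chi$-coamoeba of the simple linear space $\{(u+vb)_{b\in B}\mid u,v\in\FF\}$.
So $\Omega(B)+N^B\subseteq\Omega(B)$.
It follows that $N$ is closed under addition.
It is closed and contains $0$, and a closed submonoid of a compact group is a subgroup.

By compactness, the patterns of $\bar\chi$ on a finite set $B$ are the images of those of $\chi$.
If $g\delta_0$ is a pattern modulo $N$, then the invariance just proved gives $g\delta_0\in\Omega(B)$ for all finite $B$.
Hence $g\in N$.
\end{proof}

From here until the proof of Theorem~\ref{thm:main}, \textbf{we assume that $N(\chi)=0$ and $\chi\neq0$}.

The closed sets $\{g\mid g\delta_0\in\Omega(B)\}$ decrease to $\{0\}$ as the finite set $B\ni0$ grows.
So there are a finite set $B_0\ni0$ and $\eps_0>0$ such that
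\begin{equation}\label{eq:nobump}
\text{no pattern on }B_0\text{ is uniformly within }\eps_0\text{ of a function }g\delta_0\text{ with }\|g\|\geq\rho\,.
\end{equation}
Fix an algebraically closed subfield $k\subseteq\FF$, of finite transcendence degree $d$ over the prime field, such that $B_0\subseteq k$ and $\chi(k^\times)\neq0$.
The field $k$ is countable.
We write $\Omega=\Omega(k)$.

\subsection{Movable points}

A point $a\in k$ is \emph{movable} for $\omega\in\Omega$ if $\omega+g\delta_a\in\Omega$ for some $g\neq0$.
Condition~\eqref{eq:nobump} only forbids large changes to nearly constant patterns.
Ramified covers of the line turn it into an exact statement about all patterns.

\begin{proposition}\label{prop:movable}
There is an integer $r_0\geq1$ such that every $\omega\in\Omega$ has at most $r_0$ movable points.
\end{proposition}
\begin{proof}
Let $p\in k[X]$ be non-constant.
For $b\in k$, factor $p(X)+b=c\prod_a(X+a)^{m_a}$ and put $(p_*\omega)(b)=\sum_am_a\omega(a)$.
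If $\omega$ is approximated by $\chi(z+\cdot)$ up to a constant, then $p_*\omega$ is approximated by $\chi(p(z)+\cdot)$ up to a constant.
So $p_*$ preserves $\Omega$.

Partition $G$ into finitely many sets of diameter less than $\eps_0$.
Let $A=\{b_1,\dots,b_{r_0}\}$ be given by Lemma~\ref{lem:gallai}(1) for $B_0$ and this number of colours.
Suppose that $\omega+g_i\delta_{a_i}\in\Omega$ for distinct points $a_1,\dots,a_{r_0}$ and non-zero $g_i$.
Choose $n_i\geq1$ with $\|n_ig_i\|>\rho$.
By the Chinese remainder theorem, there is $p$ with
\[
p(X)+b_i\equiv(X+a_i)^{n_i}\pmod{(X+a_i)^{n_i+1}}\qquad\text{for all }i\,.
\]
Then each $p_*\omega+n_ig_i\delta_{b_i}=p_*(\omega+g_i\delta_{a_i})$ is a pattern.
On the other hand, $p_*\omega$ varies by less than $\eps_0$ on some set $\alpha+\lambda B_0\subseteq A$, and $\alpha=b_i$ for some $i$.
Pulling the $i$-th pattern back to $B_0$ and subtracting a constant contradicts~\eqref{eq:nobump}.
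\end{proof}

\begin{corollary}\label{cor:finite}
A pattern on $k$ that is constant outside a finite set is constant.
\end{corollary}
\begin{proof}
Suppose $\omega$ has finite support and $\omega(a)=g\neq0$.
As $\lambda$ runs through distinct elements of $k^\times$, the patterns $b\mapsto\omega(a+\lambda b)$ converge to $g\delta_0$.
By translation, every point of $k$ is then movable for the zero pattern, a contradiction.
\end{proof}

\subsection{Invariant measures}

The additive group of $k$ acts on $\Omega$ by translation.
To study its invariant measures we use the following criterion.
Here $\EE_{v\in\Phi}$ is the average over a finite set $\Phi$, and $\hk{\cdot}_s$ is the $s$-th Gowers--Host--Kra seminorm.

\begin{theorem}[{\cite[Theorem 1.1]{BF}}]\label{thm:BF}
Let a countable abelian group $K$ act ergodically by transformations $T_v$ on a standard probability space.
Let $(\Phi_n)$ be a F\o lner sequence and $a_1,\dots,a_l\colon K\to K$ any maps.
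Suppose that:
\begin{enumerate}
\item for some $s$, the averages $\EE_{v\in\Phi_n}\prod_iT_{a_i(v)}f_i$ tend to $0$ in $L^2$ whenever the $f_i$ are bounded and some $\hk{f_i}_s=0$;
\item $\EE_{v\in\Phi_n}\prod_i\theta_i(a_i(v))\to0$ for all eigenvalues $\theta_1,\dots,\theta_l\in\widehat K$ of the action that are not all trivial.
\end{enumerate}
Then these averages tend to $\prod_i\int f_i$ in $L^2$ for all bounded $f_i$.
\end{theorem}

\begin{lemma}\label{lem:recurrence}
Let $(k,+)$ act ergodically on a standard probability space.
Let $B\subseteq k$ be finite, $W\subseteq k\setminus(-B)$ infinite, and $E_b$, for $b\in B$, sets of positive measure.
Then $\bigcap_bT_{v/(w+b)}^{-1}E_b\neq\emptyset$ for some $w\in W$ and $v\in k^\times$.
\end{lemma}
\begin{proof}
Take distinct $w_1,w_2,\ldots\in W$ and put $c_{b,n}=1/(w_n+b)$.
For fixed $n$ these elements are distinct and non-zero.
So, for $|f_b|\leq1$ and $\Phi$ running along a F\o lner sequence,
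\begin{equation}\label{eq:vdc}
\limsup_\Phi\Big\|\EE_{v\in\Phi}\prod_bT_{vc_{b,n}}f_b\Big\|_{L^2}\leq\min_b\hk{f_b}_{|B|}\,.
\end{equation}
This is the usual induction on $|B|$, as in~\cite{HK}.
The case $|B|=1$ is the mean ergodic theorem.
Van der Corput's inequality removes one index $b'$, replaces $c_{b,n}$ by $c_{b,n}-c_{b',n}$, and replaces $f_b$ by $\overline{f_b}\cdot T_{hc_{b,n}}f_b$.
One then averages over $h$, using that multiplication by a non-zero element of $k$ preserves F\o lner sequences.

Next let $(\theta_b)$ be eigenvalues, not all trivial.
The dual group $\widehat k$ is a $k$-vector space, in which the character $v\mapsto\prod_b\theta_b(vc_{b,n})$ is $\sum_bc_{b,n}\theta_b$.
The rational functions $1/(X+b)$ are linearly independent.
Applying a linear functional that is non-zero on some $\theta_b$, we see that this character is non-trivial for all large $n$.
For such $n$, its F\o lner averages tend to $0$.

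There are countably many eigenvalues.
The unit ball of $L^\infty$ is separable in the $L^2$ metric, and the seminorms and the averages are uniformly continuous on it, with a modulus independent of $n$ and $\Phi$.
Start from a F\o lner sequence of pairwise disjoint sets avoiding $0$.
A diagonal argument gives a subsequence $(\Phi_n)$ for which the maps defined by $a_b(v)=vc_{b,n}$ on $\Phi_n$ satisfy both hypotheses of Theorem~\ref{thm:BF}.
Apply its conclusion to the indicator functions of the $E_b$.
\end{proof}

\begin{proposition}\label{prop:measure}
Every translation-invariant Borel probability measure on $\Omega$ is supported on the constant patterns.
\end{proposition}
\begin{proof}
We may assume that the measure is ergodic.
If the claim fails, then the support of the law of $\omega(0)$ contains two points $g_0\neq g_1$.
Fix a finite set $B\subseteq k$ containing $0$, and $\eps>0$.
Apply Lemma~\ref{lem:recurrence} to the set $W$ of Lemma~\ref{lem:gallai}(2).
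We obtain $w\in W$, $v\in k^\times$ and $\omega\in\Omega$ such that $\omega(v/(w+b))$ is within $\eps$ of $g_0$ for $b=0$, and within $\eps$ of $g_1$ for the other $b\in B$.

Approximate $\omega$ within $\eps$ at these points and at $0$ by $g+\chi(x+\cdot)$, with $x\in\FF^\times$.
We have
\[
\chi\Big(w+\frac vx+b\Big)=\chi\Big(x+\frac v{w+b}\Big)+\chi(w+b)-\chi(x)\,.
\]
As a function of $b\in B$, the left side is therefore within $3\eps$ of $(g_0-g_1)\delta_0$ plus a constant.
Since $B$ and $\eps$ are arbitrary, $(g_0-g_1)\delta_0\in\Omega$.
This contradicts Corollary~\ref{cor:finite}.
\end{proof}

\section{Constructing places}\label{sec:places}

We now show that $\chi$ is semilocal, and deduce the main theorem.
Let $\tF$ be the ultrapower of $\FF$ along a non-principal ultrafilter on $\NN$, and extend $\chi$ to $\tF^\times$ by taking ultralimits in $G$.
For $B\subseteq k$ and $z\in\tF\setminus(-B)$, the function $\omega_z(b)=\chi(z+b)$ is a pattern on $B$.
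The set of \emph{infinitesimals} is
\begin{align*}
I&=\{\varpi\in\tF\mid 1+a\varpi\neq0\text{ and }\chi(1+a\varpi)=0\text{ for all }a\in k\}\\
&=\{0\}\cup\{1/z\mid z\in\tF\setminus k\,,\ \omega_z\text{ is constant on }k\}\,.
\end{align*}
Clearly $kI\subseteq I$.
As $k$ is countable, Lemma~\ref{lem:gallai}(2) shows that $I\neq\{0\}$.
Our aim is to show that $I$ is an ideal in a finite intersection of valuation rings.

\subsection{Integral elements}

Define a pseudometric on $\tF$ by $D(x,y)=\|\chi(x)-\chi(y)\|$ for $xy\neq0$, with $D(0,0)=0$ and $D(x,0)=D(0,x)=1$ for $x\neq0$.
It is invariant under multiplication by $\tF^\times$.
All \emph{random elements} below take finitely many values.
For a random element $\xi$ of $\tF$ and $b\in\tF$, put
\[
\|b\|_\xi=\sup_{z\in\tF}\EE\,D(z+\xi+b,\,z+\xi)\,.
\]
This is small when $\chi$ regards $b$ as negligible in comparison with $\xi$.

\begin{lemma}\label{lem:norm}
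Let $\xi,\xi'$ be independent random elements and $b,b',t,x\in\tF$.
\begin{enumerate}
\item $\|b+b'\|_\xi\leq\|b\|_\xi+\|b'\|_\xi$ and $\|tb\|_{t\xi}\leq\|b\|_\xi$.
\item $\|b\|_{\xi+\xi'}\leq\|b\|_\xi$.
\item $\|b\|_\xi\leq\|b\|_{\xi'}+2\max_y\|y\|_\xi$, where $y$ ranges over the values of $\xi'$.
\item If $b\neq0$, then $\Pr(\xi=x)\leq\|b\|_\xi$.
\item For every $\eps>0$ there is a random element $\zeta$ of $k$ with $\|1\|_\zeta\leq\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are immediate from the definition.
For (3), apply the triangle inequality along the points $z+\xi+b$, $z+\xi+\xi'+b$, $z+\xi+\xi'$ and $z+\xi$.
For (4), take $z=-x$.

For (5), let $\zeta_n$ be uniform on $\Phi_n$, for a F\o lner sequence $(\Phi_n)$ of $k$, and let $z_n\in\tF$ be arbitrary.
Consider the laws on $G^k$ of the functions $a\mapsto\chi(z_n+\zeta_n+a)$, where $\chi(0)$ is read as $0$.
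Every weak limit point of these laws is translation-invariant.
It is supported on $\Omega$, because the restriction to a finite set $B$ is a pattern with probability at least $1-|B|/|\Phi_n|$.
Proposition~\ref{prop:measure} now gives $\EE\,D(z_n+\zeta_n+1,z_n+\zeta_n)\to0$.
As the $z_n$ are arbitrary, $\|1\|_{\zeta_n}\to0$.
\end{proof}

\begin{definition}
An \emph{$\eps$-relation} for $y\in\tF$ is a pair $(m,P)$, where $m\geq1$ and $P\in k[X]$ is a random polynomial of degree less than $m$, such that $\|y^m\|_{P(y)}\leq\eps$.
The element $y$ is \emph{integral} if it has an $\eps$-relation for every $\eps>0$.
Let $R\subseteq\tF$ be the $k$-algebra generated by the integral elements.
\end{definition}

\begin{lemma}\label{lem:integral}
If $z\in\tF\setminus k$ and $a\in k$ is not movable for $\omega_z$, then $1/(z+a)$ is integral.
Moreover, for every $\eps>0$ there is a single $\eps$-relation that holds for all elements of $I$.
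In particular, $I\subseteq R$.
\end{lemma}
\begin{proof}
We may assume that $a=0$.
Fix $\eps>0$.
There are a non-empty finite $B\subseteq k^\times$ and $0<\eta<1$ such that every pattern on $B\cup\{0\}$ that is within $\eta$ of $\omega_z$ on $B$ is within $\eps$ of $\omega_z$ at $0$.
Otherwise, a limit of counterexamples would show that $0$ is movable.

Put $c_b=1/(z+b)$.
Suppose that $x\neq-c_0$ and $D(x+c_b,x)<\eta$ for all $b\in B$.
Then $x$ and all the $x+c_b$ are non-zero, and
\[
\omega_{z+1/x}(b)-\omega_z(b)=\chi(x+c_b)-\chi(x)\qquad(b\in B\cup\{0\})\,.
\]
Hence $D(x+c_0,x)\leq\eps$.
It follows that, for every $x\in\tF$,
\[
D(x+c_0,x)\leq\eps+\eta^{-1}\sum_{b\in B}D(x+c_b,x)+\mathbf 1_{\{x=-c_0\}}\,.
\]
Let $\zeta_b$, for $b\in B\cup\{0\}$, be independent random elements of $k$ with $\|1\|_{\zeta_b}\leq\eps\eta/|B|$, and put $\xi=\sum_{b\in B}\zeta_bc_b$.
Lemma~\ref{lem:norm}(1), (2) and (4) give $\|c_0\|_\xi\leq3\eps$.

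Write $y=c_0$, so that $c_b=y/(1+by)$.
Put $m=|B|$ and $Q=\prod_{b\in B}(X+1/b)$, and define
\[
P=\sum_{b\in B}\zeta_b\frac{Q}{1+bX}+\zeta_0(X^m-Q)\,.
\]
Multiplying the last estimate by $Q(y)/y$ gives $\|Q(y)\|_{P(y)}\leq3\eps$.
We also have $\|y^m-Q(y)\|_{P(y)}\leq\eps$.
So $(m,P)$ is a $4\eps$-relation for $y$.

The construction depends only on $\eps$ and on $\omega_z$ up to an additive constant.
Constant patterns have no movable points, by Corollary~\ref{cor:finite}, and any pair is a relation for $0$.
This gives the second claim.
\end{proof}

Together with Proposition~\ref{prop:movable}, this shows that
\begin{equation}\label{eq:inverse}
\text{for every }z\in\tF\,,\text{ we have }1/(z+a)\in R\text{ for all but at most }r_0\text{ elements }a\in k\,.
\end{equation}

\begin{lemma}\label{lem:multi}
The ring $R$ has at most $r_0$ maximal ideals, and its localisation at each of them is a valuation ring of $\tF$.
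\end{lemma}
\begin{proof}
Let $\fp$ be a maximal ideal and $z\in\tF^\times$.
Choose $a\in k$ with $y=1/(z+a)\in R$.
If $y\notin\fp$, then $z\in R_\fp$.
Otherwise $1/z=y/(1-ay)\in R_\fp$.

Suppose there are distinct maximal ideals $\fp_0,\dots,\fp_{r_0}$, and take distinct $a_0,\dots,a_{r_0}\in k$.
There is $z\in R$ with $z+a_i\in\fp_i$ for all $i$, which contradicts~\eqref{eq:inverse}.
\end{proof}

\subsection{The infinitesimals form an ideal}

So far nothing prevents $R$ from being all of $\tF$.
To link $R$ back to $\chi$, we construct a random element $\xi$ in comparison with which prescribed infinitesimal multiples of its own values are negligible.
The errors in this construction must stay bounded as the relations grow in complexity.
The finiteness of $d$ ensures this, through part (3) of the next lemma.

\begin{lemma}\label{lem:boxes}
Let $S=\ZZ[t_1,\dots,t_e]$, and let $M$ be a free $S$-module with a finite basis.
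Let $M_n\subseteq M$ consist of the vectors whose entries have total degree at most $n$ and coefficients of absolute value at most $2^{n^2}$.
\begin{enumerate}
\item Each endomorphism of $M$ maps $M_n$ into $M_{n+h}$, for some $h$ independent of $n$.
\item Translation by $x\in M_n$ changes the uniform distribution on $M_{n+1}$ by $o(1)$ in total variation as $n\to\infty$, uniformly in $x$.
\item Fix $m,h\geq1$. For large $n$, every $x\in M_{n+h}$ is a sum of $2e+2$ terms $\lambda^my$, where $\lambda\in S$, $y\in M$ and $\lambda^iy\in M_n$ for $0\leq i<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
An endomorphism adds a bounded amount to the degree and multiplies the bound on the coefficients by a constant, which gives (1).
In (2) there are $O(n^e)$ coefficients, and each contributes at most $2^{-2n}$.

For (3), put $t_0=1$.
For large $n$, every monomial of degree greater than $n$ is divisible by $t_j^{mh}$ for some $j\geq1$.
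So $x=\sum_{j=0}^et_j^{mh}x_j$, where $\deg x_0\leq n$, $\deg x_j\leq n+h-mh$ for $j\geq1$, and all coefficients are bounded by $2^{(n+h)^2}$.
Put $H=2^{2nh+h^2}$.
Dividing each coefficient by $H^m$ and rounding towards zero, write $x_j=x_j'+H^mx_j''$.
For large $n$ we have $H^m\leq2^{n^2}$.
The pairs $(\lambda,y)=(t_j^h,x_j')$ and $(Ht_j^h,x_j'')$ then have the required property.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\varpi\in I$, $q_1,q_2\in R$ and $\eps>0$.
There is a random element $\xi$ with $\|1\|_\xi\leq\eps$, such that $\|\varpi q_1x\|_\xi\leq\eps$ and $\|\varpi q_2x\|_\xi\leq\eps$ for every value $x$ of $\xi$.
\end{lemma}
\begin{proof}
It suffices to obtain the bound $(12d+25)\eps$ in place of $\eps$.
Let $(m,P)$ be an $\eps$-relation valid on all of $I$.
Fix expressions for $q_1,q_2$ as polynomials over $k$ in integral elements $y_1,\dots,y_s$.
Let $\eta>0$; it will be chosen in terms of $\eps$, $m$ and these expressions only.
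Take $\eta$-relations $(m_j,P_j)$ for the $y_j$, and a random element $\zeta$ of $k$ with $\|1\|_\zeta\leq\eta$.

\emph{Step 1: a finite module.}
Consider the finite subset of $k$ formed by the values of $\zeta$, the coefficients of the values of $P$ and the $P_j$, and the coefficients of the two expressions.
Put $e=d+1$.
Map $S=\ZZ[t_1,\dots,t_e]$ to $k$ by sending $t_1,\dots,t_d$ to a transcendence basis, and $t_e$ to the inverse of a product of leading coefficients of equations for the elements of this subset.
These elements are then integral over the image of $S$ in the usual sense.
So they lie in an $S$-subalgebra $\Lambda\subseteq k$ that is a finite $S$-module.

Let $\overline M\subseteq\tF$ be the $\Lambda$-span of the monomials $y^\alpha$ with $0\leq\alpha_j<m_j$.
Let $M$ be the free $S$-module on the pairs $(c,\alpha)$, with $c$ in a finite set of module generators of $\Lambda$.
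Write $x\mapsto\bar x$ for the surjection $M\to\overline M$ sending $(c,\alpha)$ to $cy^\alpha$.
Let $\xi_n$ be the image of a uniformly random element of $M_n$.

We claim that for every $S$-linear map $\phi\colon M\to\overline M$ there is $h$ such that
\begin{equation}\label{eq:linear}
\|\phi(x)\|_{\xi_{n+h}}\leq2\eta\qquad\text{for all large }n\text{ and all }x\in M_n\,.
\end{equation}
For each value $c$ of $\zeta$, the map $c\phi$ lifts to an endomorphism of $M$.
By Lemma~\ref{lem:boxes}(1) and (2), for suitable $h$ the laws of $\xi_{n+h}$ and of the independent sum $\xi_{n+h}+\zeta\phi(x)$ differ by $o(1)$ in total variation.
Since $\|\phi(x)\|_{\xi_{n+h}+\zeta\phi(x)}\leq\eta$, the claim follows.

\emph{Step 2: multiplication by $q_1$ and $q_2$.}
For $q\in\tF$, define
\[
E(q)=\inf_{h\geq1}\ \limsup_{n\to\infty}\ \max_{x\in M_n}\|q\bar x\|_{\xi_{n+h}}\,.
\]
The limit superior is non-increasing in $h$, as the sets $M_n$ increase.
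Lemma~\ref{lem:norm}(1), and Lemma~\ref{lem:norm}(3) with $\xi'=q\xi_{n+h}$, give
\[
E(q+q')\leq E(q)+E(q')\,,\qquad E(qq')\leq E(q')+2E(q)\,.
\]
By~\eqref{eq:linear}, $E(c)\leq2\eta$ for $c\in\Lambda$.

To bound $E(y_j)$, separate the basis vectors with $\alpha_j=m_j-1$ from the others.
This gives $y_j\bar x=\phi(x)+w(x)y_j^{m_j}$, where $\phi\colon M\to\overline M$ is linear and $w$ is a linear map into the span of the monomials with $\alpha_j=0$.
For each value $P'$ of $P_j$, the linear map $x\mapsto w(x)P'(y_j)$ takes values in $\overline M$, and so satisfies~\eqref{eq:linear}.
Lemma~\ref{lem:norm}(3) with $\xi'=w(x)P_j(y_j)$ now gives $E(y_j)\leq2\eta+(\eta+4\eta)$.

Hence $E(q_1),E(q_2)\leq C\eta$, where $C\geq2$ depends only on the two expressions.
We choose $\eta<\eps/(Cm)$.
Let $\mathcal Q$ be the finite set formed by $1$, $q_1$, $q_2$ and the coefficients of the values of $P$.
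There is then $h\geq1$ such that
\begin{equation}\label{eq:step2}
\|q\bar x\|_{\xi_{n+h}}\leq\eps/m\qquad\text{for all large }n\,,\ x\in M_n\,,\ q\in\mathcal Q\,.
\end{equation}

\emph{Step 3: multiplication by $\varpi$.}
For large $n$, take the independent sum
\[
\xi=\sum_{i=0}^{m-1}\varpi^i\,\xi_{n+(i+1)h}\,.
\]
By~\eqref{eq:step2} and Lemma~\ref{lem:norm}(1) and (2),
\begin{equation}\label{eq:low}
\|\varpi^iq\bar x\|_\xi\leq\eps/m\qquad(0\leq i<m\,,\ x\in M_{n+ih}\,,\ q\in\mathcal Q)\,.
\end{equation}
In particular $\|1\|_\xi\leq\eps$, since $1\in\overline M$.

Now let $x\in M_{n+(m+1)h}$.
By Lemma~\ref{lem:boxes}(3), it is a sum of $2d+4$ terms $\lambda^my$ with $\lambda^iy\in M_n$ for $i<m$.
Let $\bar\lambda$ be the image of $\lambda$ in $k$.
As $\bar\lambda\varpi\in I$, we have $\|\bar y(\bar\lambda\varpi)^m\|_{\bar yP(\bar\lambda\varpi)}\leq\eps$.
Every value of $\bar yP(\bar\lambda\varpi)$ is a sum of $m$ terms covered by~\eqref{eq:low}.
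So $\|\bar y(\bar\lambda\varpi)^m\|_\xi\leq3\eps$ by Lemma~\ref{lem:norm}(3), and therefore
\begin{equation}\label{eq:top}
\|\varpi^m\bar x\|_\xi\leq(6d+12)\eps\qquad(x\in M_{n+(m+1)h})\,.
\end{equation}

Finally, a value of $\xi$ has the form $\sum_{i<m}\varpi^i\bar x_i$ with $x_i\in M_{n+(i+1)h}$.
Multiply it by $\varpi q$, where $q\in\{q_1,q_2\}$.
Each term with $i<m-1$ contributes at most $\eps/m$, by~\eqref{eq:low}.
For the last term, apply Lemma~\ref{lem:norm}(3) with $\xi'=\varpi^m\xi_{n+(m+1)h}$.
By~\eqref{eq:step2} and~\eqref{eq:top}, it contributes at most $\eps/m+(12d+24)\eps$.
The total is at most $(12d+25)\eps$.
\end{proof}

\begin{proposition}\label{prop:ideal}
The set $I$ is a non-zero ideal of $R$, and it is contained in every maximal ideal.
\end{proposition}
\begin{proof}
Let $\varpi\in I$ and $q\in R$ be non-zero.
Suppose first that $u=1+\varpi q$ is a unit of $R$.
We show that $\chi(u)=0$.
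Put $q_1=q$ and $q_2=-q/u$, so that $u^{-1}=1+\varpi q_2$.
Let $\xi,\xi'$ be independent copies of the random element of Lemma~\ref{lem:key}, and put $\Sigma=\xi+\xi'$.
Passing through the point $\xi+u\xi'$ and using the invariance of $D$, we get
\[
D(u\Sigma,\Sigma)\leq D(\Sigma,\,\Sigma+\varpi q_2\xi)+D(\Sigma+\varpi q_1\xi',\,\Sigma)\,.
\]
Conditioning on $\xi$ in the first term and on $\xi'$ in the second shows that the right side has expectation at most $2\eps$.
The left side equals $\|\chi(u)\|$ unless $\Sigma=0$, which has probability at most $\eps$ by Lemma~\ref{lem:norm}(4).
As $\eps$ is arbitrary, $\chi(u)=0$.

For general $q$, property~\eqref{eq:inverse} shows that $1+a\varpi q=a(\varpi q+1/a)$ is a unit for all but finitely many $a\in k^\times$.
For these $a$ we have $\chi(1+a\varpi q)=0$.
Since $\chi$ is non-zero at infinitely many elements of $k^\times$, the element $z=1/(\varpi q)$ is not in $k$.
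The pattern $\omega_z$ is constant outside a finite set, and hence constant by Corollary~\ref{cor:finite}.
Thus $\varpi q\in I$.

For $a\in k$, the element $\varpi/(1+a\varpi)=1/(\varpi^{-1}+a)$ lies in $I$.
So $1/(1+a\varpi)=1-a\varpi/(1+a\varpi)$ lies in $R$.
For $\varpi'\in I$, the factorisation
\[
1+a(\varpi+\varpi')=(1+a\varpi)\Big(1+a\frac{\varpi'}{1+a\varpi}\Big)
\]
now gives $\varpi+\varpi'\in I$.
Hence $I$ is an ideal.
As $1+I\subseteq R^\times$, it lies in every maximal ideal.
\end{proof}

\subsection{The local-global principle}

It remains to transfer the valuations from $\tF$ to $\FF$.
Recall that a subset of $\tF$ is \emph{internal} if it is an ultraproduct of subsets of $\FF$.
A decreasing sequence of non-empty internal sets has non-empty intersection.

\begin{proposition}\label{prop:descent}
The homomorphism $\chi$ is semilocal.
\end{proposition}
\begin{proof}
Let $(\cO_i,\fm_i)$ be the localisations of $R$ at its maximal ideals.
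By Lemma~\ref{lem:multi} and Proposition~\ref{prop:ideal}, these are finitely many non-trivial valuation rings of $\tF$, with $0\neq I\cO_i\subseteq\fm_i$ and $I=\bigcap_iI\cO_i$.
Fix $j$, let $\tau$ be the place of $\tF$ induced by $\cO_j$, and let $J$ be the set of all $i$ for which $\cO_i$ induces $\tau$.
We first find an internal set whose dilates form a base of $\tau$-neighbourhoods of $0$.

By approximation, there is $c\in\tF$ with $c-1\in I\cO_i$ for $i\in J$ and $c\in I\cO_i$ for $i\notin J$.
Take $A\subseteq k$ of size $r_0+1$, and put
\[
Q=\Big\{y\in\tF\ \Big|\ 1+ay\neq0\text{ and }\frac{cy}{1+ay}\in I\text{ for some }a\in A\Big\}\,.
\]
Let $y\in\bigcap_{i\in J}I\cO_i$.
By~\eqref{eq:inverse}, there is $a\in A$ with $y/(1+ay)\in R$.
Then $cy/(1+ay)$ lies in every $I\cO_i$, and so $y\in Q$.
Therefore $t\cO_j\subseteq Q$ for some $t\neq0$.
Conversely, if $y\in Q$, then $y'=y/(1+ay)\in\fm_j$ for some $a$, and so $y=y'/(1-ay')\in\fm_j$.
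In particular, $Q$ contains no element together with its inverse.

As $k$ is countable, $I$ is the intersection of a decreasing sequence of internal sets.
Since $A$ is finite, the same holds for $Q$.
Some member $U\supseteq Q$ of this sequence must contain no element together with its inverse.
If $0\neq y\in U$, then $1/y\notin t\cO_j$.
Hence $t\cO_j\subseteq U\subseteq t^{-1}\cO_j$, and the dilates of $U$ form a base for $\tau$ at $0$.

We obtain internal sets $U_1,\dots,U_s$, one for each of the places in question.
After dilating them we have $\bigcap U_l\subseteq I$.
So this intersection lies in the ultrapower of the set $\{y\in\FF\mid y\neq-1,\ \|\chi(1+y)\|\leq\rho\}$.
That the dilates of a set form a base at $0$ for a V-topology is a first-order property of the field with that set.
By \L o\'s's theorem, there are subsets $U_1,\dots,U_s$ of $\FF$ with both properties.
They define places by Theorem~\ref{thm:V}(1).
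After merging equal places, Lemma~\ref{lem:semilocal} applies.
\end{proof}

We now drop the standing assumptions on $\chi$.

\begin{theorem}\label{thm:main}
Let $\chi\colon\FF^\times\to G$ be any homomorphism.
There are a closed subgroup $N\subseteq G$, distinct places $\tau_1,\dots,\tau_r$ with $r\geq0$, and non-zero $\tau_j$-continuous homomorphisms $\chi_j\colon\FF^\times\to G/N$, such that $\chi\equiv\sum_j\chi_j$ modulo $N$.
For every simple linear space $L\subseteq\FF^n$, the set $\cA_\chi(L)$ is the preimage in $G^n$ of $\sum_j\cA_{\chi_j}(L)$.
\end{theorem}
\begin{proof}
Take $N=N(\chi)$, and let $\bar\chi$ be the reduction of $\chi$ modulo $N$.
By Propositions~\ref{prop:N} and~\ref{prop:descent}, $\bar\chi$ is semilocal.
Collecting terms with the same place and discarding zero terms gives the $\chi_j$.

The set $\cA_\chi(L)$ is compact and $N^n$-invariant, so it is the preimage of $\cA_{\bar\chi}(L)$.
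Clearly $\cA_{\bar\chi}(L)$ is contained in the compact set $\sum_j\cA_{\chi_j}(L)$.
For the reverse inclusion, take points $x^{(j)}\in L\cap(\FF^\times)^n$.
Approximation in a basis of $L$ gives $x\in L$ that is $\tau_j$-close to $x^{(j)}$ for every $j$.
Then $\bar\chi(x)$ is close to $\sum_j\chi_j(x^{(j)})$.
\end{proof}

By dehomogenising, the same description holds for an affine subspace whose homogenisation is simple.
In particular it holds for the line $\ell$.

\begin{corollary}\label{cor:rational}
Let $\chi\colon\FF^\times\to S^1$ be a homomorphism such that no $m\chi$ with $m\geq1$ is semilocal.
If $\phi_1,\dots,\phi_n\in\FF(X_1,\dots,X_s)^\times$ are multiplicatively independent modulo constants, then the points $(\chi(\phi_1(x)),\dots,\chi(\phi_n(x)))$ are dense in $(S^1)^n$.
\end{corollary}
\begin{proof}
If $N$ had finite order $m$, then $m\chi$ would be semilocal.
So $N=S^1$, and for each finite $B\subseteq\FF$ the points $(\chi(x+b))_{b\in B}$ are dense in $(S^1)^B$.
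On a general line, the distinct irreducible factors of the $\phi_i$ restrict to non-constant, pairwise coprime polynomials.
There $\phi_i=c_i\prod_{b\in B}(X+b)^{e_{ib}}$, where the matrix $(e_{ib})$ has rank $n$.
This matrix defines a surjection $(S^1)^B\to(S^1)^n$.
\end{proof}

\section{Converse theorems}\label{sec:converse}

In this section we show that the familiar features of tropical geometry force a homomorphism to be classical.
In both theorems we pass to a residue field on which no further valuation can be extracted, and apply Theorem~\ref{thm:main} there.

Call a homomorphism on $\kappa^\times$ \emph{primitive} if it is non-trivial on the principal units of every non-trivial valuation of the field $\kappa$.
Suppose $\chi$ is trivial on the principal units of a valuation ring $\cO_0$ of $\FF$.
The intersection of a chain of valuation rings is a valuation ring, whose maximal ideal is the union of theirs.
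So there is a minimal valuation ring $\cO\subseteq\cO_0$ on whose principal units $\chi$ is trivial.
Its residue field $\kappa$ is algebraically closed.
By composition of valuations, the residual homomorphism is primitive.

\begin{lemma}\label{lem:primitive}
Let $\kappa$ be algebraically closed, and let $\psi\colon\kappa^\times\to G$ be primitive and continuous for a place $\tau$.
\begin{enumerate}
\item If $\tau$ is archimedean, then $\psi=\theta\circ\sigma$ for an embedding $\sigma\colon\kappa\to\CC$ and a continuous homomorphism $\theta\colon\CC^\times\to G$.
\item If $\tau$ is induced by a valuation ring $(\cO',\fm')$, then $\psi(1+t^2\cO')=0\neq\psi(1+t\cO')$ for some $t\in\fm'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the completion of $\kappa$ is $\CC$ by Ostrowski's theorem, and $\psi$ extends continuously to $\CC^\times$.

In (2), continuity and~\eqref{eq:nss} show that $\psi$ vanishes on $1+\fa$ for some non-zero ideal $\fa\subseteq\fm'$.
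Take the largest such ideal.
It is not prime, as otherwise it would be the maximal ideal of the valuation ring $\cO'_\fa$.
Divisibility totally orders $\cO'$, so there is $t\notin\fa$ with $t^2\in\fa$.
\end{proof}

\subsection{Coamoebas and amoebas of a line}

\begin{theorem}\label{thm:line}
Let $\chi\colon\FF^\times\to S^1$ be a homomorphism.
If $\cA_\chi(\ell)\neq S^1\times S^1$, then $\chi$ is classical.
\end{theorem}
\begin{proof}
Starting from $\cO_0=\FF$, let $\psi\colon\kappa^\times\to S^1$ be a primitive residual homomorphism of $\chi$.
We may assume $\psi\neq0$.
Points of $\ell$ lift from $\kappa$ to $\FF$, so $\cA_\psi(\ell)$ is also a proper subset of $S^1\times S^1$.

We first show that $\psi$ is local.
Apply Theorem~\ref{thm:main} to $\psi$.
The subgroup $N$ is proper, say of order $n$, and we identify $S^1/N$ with $S^1$ by multiplication by $n$.
Then $n\psi=\psi_1+\dots+\psi_r$.
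As $\kappa^\times$ is divisible, $r\geq1$ and each $\psi_j$ has dense image.
Any finite set can be scaled into a given $\tau_j$-neighbourhood of $0$, so $\psi_j$ still has dense image on each punctured neighbourhood.
Hence $\cA_{\psi_j}(\ell)$ contains $S^1\times0$, and by symmetry $0\times S^1$.
A sum of two such sets is everything, so $r=1$.
By~\eqref{eq:roots}, an element $x$ close to $1$ has an $n$-th root $y$ close to $1$.
Then $\psi(x)=\psi_1(y)$ is close to $0$, so $\psi$ is $\tau_1$-continuous.

If $\tau_1$ is archimedean, we are done by Lemma~\ref{lem:primitive}(1).
Suppose instead that it is induced by a valuation ring $\cO'$.
We will show that $\cA_\psi(\ell)$ is everything, which is a contradiction.
Put $\gamma(x)=(\psi(x),\psi(1-x))$.
For each of the infinitely many residue classes $C\subseteq\cO'$ not containing $0$ or $1$, let $\cA(C)$ be the closure of $\gamma(C)$.

Let $n\geq1$ now be arbitrary.
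Groups of principal units are divisible, so $n\psi$ is primitive.
Take $t$ for $n\psi$ as in Lemma~\ref{lem:primitive}(2).
Then $\phi(s)=n\psi(1+ts)$ is a non-zero additive homomorphism $\cO'\to S^1$.
Let $T$ be the closure of its image.
For $x\in C$ and $s\in\cO'$, we have $x+ts\in C$ and
\[
n\gamma(x+ts)-n\gamma(x)=\big(\phi(s/x),\,\phi(s/(x-1))\big)\,.
\]
Let $T_x\subseteq T^2$ be the closure of the group of these differences.
A character $(i,j)\in\ZZ^2$ vanishes on $T_x$ if and only if $(i+j)\phi(sx)=i\phi(s)$ for all $s\in\cO'$.
If this holds for two elements $x$ in different residue classes, then $(i+j)\phi=0$, and so $i\phi=j\phi=0$.
Thus a character that is non-trivial on $T^2$ is non-trivial on $T_x$ for all $x$ outside one class.

Suppose that, for all but finitely many $C$, the set $\cA(C)$ is invariant under the $n$-torsion of $S^1\times S^1$.
This holds for $n=1$.
If $T=S^1$, then by Weyl's criterion $T_x$ is $\eps$-dense for all $x$ outside finitely many classes, for each $\eps>0$.
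The invariant sets $\cA(C)$ then have dense union.
If $T$ has finite order $l\geq2$, then $T_x=T^2$ outside finitely many classes, and our supposition holds with $nl$ in place of $n$.
So either the first case eventually occurs, or the supposition holds for arbitrarily large $n$.
In both cases $\cA_\psi(\ell)=S^1\times S^1$.
\end{proof}

\begin{corollary}\label{cor:amoeba}
A homomorphism $\lambda\colon\FF^\times\to\RR$ is classical if and only if the points $(\lambda(x),\lambda(1-x))$, for $x\neq0,1$, lie within bounded distance of a finite union of lines with rational directions.
\end{corollary}
\begin{proof}
Suppose $\lambda$ is classical, so that its residual homomorphism is $0$ or $c\log|\sigma(\cdot)|$.
If $x$ and $1-x$ are not both units, then two of the numbers $\lambda(x)$, $\lambda(1-x)$ and $0$ are equal.
If they are both units, then two of these numbers differ by at most $|c|\log2$.
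So three lines suffice.

Conversely, for small $s>0$, the homomorphism $s\lambda$ modulo $2\pi$ sends $\ell$ into a thin neighbourhood of finitely many fixed circles.
It is therefore classical by Theorem~\ref{thm:line}.
A homomorphism from a divisible group to $2\pi\ZZ$ is zero.
So $\lambda$ vanishes on the principal units, and if $s\lambda$ has trivial residual homomorphism modulo $2\pi$, then so does $\lambda$.
Otherwise the residual homomorphism of $s\lambda$ is $m\arg\sigma+c\log|\sigma|$ modulo $2\pi$, with $m\in\ZZ$ and $c\in\RR$.
Evaluating at roots of unity gives $m=0$.
By divisibility again, it equals $c\log|\sigma|$.
\end{proof}

\subsection{A converse to the Fundamental theorem}

\begin{theorem}\label{thm:fund}
Let $\HH$ be a compact hyperfield, $\Gamma$ an ordered abelian group and $f\colon\FF\to\HH\rtimes\Gamma$ a hyperfield homomorphism.
If $f(V(p))=V(f_*\langle p\rangle)$ for every quadratic $p\in\FF[X]$, then $f$ is classical.
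\end{theorem}
\begin{proof}
The $\Gamma$-component of $f$ is a valuation, and $f$ is trivial on its principal units.
Inside its valuation ring choose a minimal $(\cO,\fm)$ as above, with primitive residual homomorphism $\psi\colon\kappa^\times\to\HH^\times$.
We may assume that $\psi$ is non-trivial.
Let $G$ be the closure of its image, written additively.
It is divisible, so it is a torus of positive dimension.

For a finite set $E$, let $L_E\subseteq\kappa^E$ be the hyperplane $\sum x_i=0$.
Call $g\in G$ a \emph{limit root} of a polynomial over $\kappa$ if, for each of its non-zero multiples $\sum_{i\in E}c_iX^i$ with all $c_i\neq0$,
\begin{equation}\label{eq:limitroot}
(\psi(c_i)+ig)_{i\in E}\in\cA_\psi(L_E)\,.
\end{equation}
We claim that, for $b\in\kappa^\times$, the only limit roots of $(X-1)(X-b)$ are $0$ and $\psi(b)$.

Let $g$ be a limit root.
Lift $b$ to a unit $\tilde b$, and put $p=(X-1)(X-\tilde b)$.
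Let $q=\sum c_iX^i$ be a non-zero multiple of $p$, scaled to have coefficients in $\cO$ and non-zero reduction.
As $p$ is monic, this reduction is a multiple of $(X-1)(X-b)$; let $E$ be its support.
By~\eqref{eq:limitroot}, there are units $x_i$, for $i\in E$, with sum in $\fm$, such that $f(x_i)$ is as close as we like to the $i$-th term of $f_*q$ evaluated at $(g,0)$.
For the other terms of $q$, put $x_i=c_iy^i\in\fm$, where $y$ is a unit with $f(y)$ close to $(g,0)$.
Multiplying one $x_i$ with $i\in E$ by a principal unit makes the total sum zero.
So the hypersum of the $f(x_i)$ contains $0$.
Their $\Gamma$-components are those of the $f(c_i)$, and $\HH$ is compact, so in the limit $(g,0)\in V(f_*q)$.
Hence $(g,0)\in f(V(p))$, which proves the claim.

Apply Theorem~\ref{thm:main} to $\psi$, obtaining $N$ and $\psi_1,\dots,\psi_r$.
Note that $L_E$ is simple when $|E|\geq3$.

Suppose first that $\kappa$ is algebraic over a finite field of characteristic $p_0$.
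Then $\kappa$ has no places, so $N=G$ and~\eqref{eq:limitroot} is automatic for $|E|\geq3$.
The binomial multiples of $(X-1)^2$ are the $cX^i(X^{p_0j}-1)$.
So any $g\in G$ of order $p_0$ is a limit root of $(X-1)^2$, contrary to the claim.

Hence $\kappa^\times$ has elements $b$ that are not roots of unity.
For such $b$, every non-zero multiple of $(X-1)(X-b)$ has at least three terms, and both $(c_i)$ and $(c_ib^i)$ lie in $L_E$.
By Theorem~\ref{thm:main}, every $g\in N$ is a limit root.
If $0\neq g\in N$, then $g=\psi(b)=\psi(b^2)=2g$, which is absurd.
So $N=0$ and $r\geq1$.
The identity
\[
\psi(c_i)+i\psi_1(b)=\psi_1(c_ib^i)+\sum_{j\geq2}\psi_j(c_i)
\]
shows in the same way that $\psi_1(b)$ is a limit root.
Thus $\kappa^\times$ is the union of its torsion subgroup, $\ker\psi_1$ and $\ker(\psi-\psi_1)$.
In a finite cover of a group by subgroups, one has finite index~\cite{Neumann}.
A divisible group has no proper subgroup of finite index, so $\psi=\psi_1$ is local.

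By Lemma~\ref{lem:primitive}, it remains to exclude that $\psi(1+t^2\cO')=0\neq\psi(1+t\cO')$ for a valuation ring $(\cO',\fm')$ of $\kappa$ and some $t\in\fm'$.
Let $x\in1+t\cO'$, and let $q$ be a non-zero multiple of $(X-1)^2$, scaled to have coefficients in $\cO'$, one of them a unit.
Then $q(x)\in t^2\cO'$.
Multiplying a unit term of $q(x)$ by an element of $1+t^2\cO'$ makes the terms sum to zero, without changing their images under $\psi$.
So $\psi(x)$ is a limit root of $(X-1)^2$, and hence $\psi(x)=0$.
This is the desired contradiction.
\end{proof}

\begin{example}
Both kinds of residual homomorphism occur.
Valuations $\FF\to\KK\rtimes\Gamma$, with $\KK$ the Krasner hyperfield, satisfy the hypothesis by Kapranov's theorem.
So does the phase map from $\CC$ to the tropical phase hyperfield.
Indeed, if $p$ has no positive root, then by Poincar\'e's theorem the real polynomial $p\bar p$ has a non-zero multiple with non-negative coefficients.
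Rotating the variable handles the other phases.
\end{example}

\section{Further questions}\label{sec:questions}

Three restrictions in our results seem worth removing.

Theorem~\ref{thm:main} treats linear spaces, which carry the hyperfield structure, and Corollary~\ref{cor:rational} reaches rationally parametrised varieties.
The proof uses the many automorphisms of the projective line, which curves of higher genus lack.

\begin{question}
Let $\chi$ be as in Corollary~\ref{cor:rational}, and let $X\subseteq(\FF^\times)^n$ be an irreducible variety not contained in a coset of a proper subtorus.
Is $\cA_\chi(X)=(S^1)^n$?
\end{question}

The main theorem uses that $\FF$ is algebraically closed only to push patterns forward along polynomials, in Proposition~\ref{prop:movable}.

\begin{question}
Does Theorem~\ref{thm:main} hold over every infinite field?
\end{question}

Finally, Corollary~\ref{cor:amoeba} reaches a non-compact target by reducing modulo a lattice, but this reduction need not preserve the Fundamental theorem.

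\begin{question}
Which homomorphisms satisfy the Fundamental theorem when $\HH^\times$ is a non-compact Lie group and the hyperaddition of $\HH$ is semialgebraic?
\end{question}

\end{document}
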